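# The Scope of Strong Lyndon Interpolation for Multi-Modal Logics with Converses: Bridges, Ontologies, and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-modal logic has the strong Lyndon interpolation property (strong LIP) if every valid implication has an interpolant whose literals and modal indices occur on both sides. Lyon recently proved this property for bridge-free grammar logics with converses, and asked whether it persists under global assumptions and whether the grammar logics possessing it can be characterized by their production rules. We address both questions. First, a grammar logic has the strong LIP under global assumptions *if and only if* it is bridge-free. Bridge-freeness also characterizes the ordinary strong LIP when all relations are serial. Second, in general it does not. We give exact criteria for two families of logics with bridges, one of which is built from group presentations. We deduce that deciding the strong LIP for finitely presented grammar logics is $\Pi^0_2$-complete, already for three pairs of converse modalities. It remains undecidable for two pairs without seriality axioms.

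**Keywords:** Amalgamation · Converse modality · Global consequence · Grammar logics · Lyndon interpolation · Undecidability

## 1. Introduction

### 1.1. Grammar Logics

Grammar logics, which go back to Fariñas del Cerro and Penttonen [7], read the production rules of a grammar as modal axioms. We work with the version with converses [6], in the form used by Lyon [15]. Every index $x$ has a converse $\bar x$, and a logic is specified by *path conditions* $R_{x_1}\circ\cdots\circ R_{x_n}\subseteq R_x$ and by *seriality conditions*. A path condition is a *bridge* if some $x_i$ differs from both $x$ and $\bar x$. In description logic (DL), these systems correspond to $\mathcal{ALCI}$ with complex role inclusions.

### 1.2. Interpolation and Ontologies

Van Benthem [2] called an interpolant *strong* if its modalities, as well as its atoms, are common to both sides of the implication. Marx [16] obtained strong Craig interpolants for Horn-definable logics without interaction between modalities, and noticed that interaction can prevent them from existing. More recent results cover indexed tense logics [20] and, with polarities, $\mathsf{S5}_n$ [4].

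The closest result to ours is Lyon's theorem that every bridge-free grammar logic has the strong LIP [15]. That paper gives one bridge for which the property fails, and asks two questions that concern us here. Can the grammar logics with the strong LIP be characterized, for instance through their production rules? And for which bridge-free logics does the property extend to global assumptions, that is, to DL ontologies?

Under ontologies, Craig interpolation is known for $\mathcal{ALC}$ with inverse, transitive, and functional roles [21], [11, Theorem 18], and is known to fail with role inclusions [1]. As for recognizing interpolation, the Craig property is undecidable for arbitrary finitely axiomatized modal logics [5, Theorem 17.19]. That result does not settle our problem, since every logic defined by path conditions has the ordinary LIP [14].

### 1.3. Model-Theoretic Interpolation

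Whereas [15] extracts interpolants from tree sequent proofs, we follow the standard semantic route (see [3]). If an interpolant is missing, compactness yields two bisimilar worlds, and amalgamating the structures around them refutes the implication. Our basic amalgam is an unravelled form of the bisimulation product [16]. Polarities are tracked by directed simulations in the sense of Kurtonina and de Rijke [12]. For amalgamation criteria for the ordinary LIP, see [22]. The main work below lies in constructing amalgams in the presence of bridges.

### 1.4. Contributions

(1) We prove that a grammar logic has the strong LIP under global assumptions iff it is bridge-free (Theorem 3.3). This strengthens the conclusion of Lyon's theorem, and for the strengthened conclusion the hypothesis is necessary. The positive half follows from an interpolation theorem for *all* grammar logics (Theorem 3.2).

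(2) We show that bridge-freeness is also equivalent to the ordinary strong LIP when all relations are serial, and for the regular role hierarchies of $\mathcal{SROIQ}$ (Theorem 3.3 and Proposition 3.4).

(3) We show that this equivalence fails in general, and decide exactly which members of two families of logics with bridges have the strong LIP (Theorems 4.2 and 5.6). In the second family, the strong LIP is equivalent to an intersection property of subgroups.

(4) We prove that the strong LIP is a $\Pi^0_2$-complete property of finite sets of path and seriality conditions, and an undecidable property of finite sets of path conditions (Theorem 6.3). Thus no effective characterization by production rules exists.

### 1.5. Paper Organization

Section 2 fixes notation and reduces interpolation to amalgamation. Section 3 treats global assumptions. Sections 4 and 5 study the two families with bridges. Section 6 proves the undecidability results, and Section 7 concludes.

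## 2. Preliminaries

We recall grammar logics (Section 2.1), define the interpolation properties (Section 2.2), and introduce amalgams (Section 2.3).

### 2.1. Grammar Logics

An *alphabet* $\Sigma$ consists of a non-empty countable set $\Sigma^+$ of forward characters and a disjoint set of their converses, with $\bar{\bar x}=x$. We put $x^\pm:=\{x,\bar x\}$ and $\overline{x_1\cdots x_n}:=\bar x_n\cdots\bar x_1$. Formulae are in negation normal form:
$$A::=p\mid\neg p\mid\top\mid\bot\mid A\lor A\mid A\land A\mid\langle x\rangle A\mid[x]A .$$
Negation and implication are defined by the usual dualities.

A *frame* $\mathcal F$ is a non-empty set $W$ with relations $R_x$ for $x\in\Sigma$, where $R_{\bar x}$ is the converse of $R_x$. Models and truth are standard. For a string $s$, we write $R_s$ for the composite relation, $R_s[u]$ for the set of $s$-successors of $u$, and $\langle s\rangle$, $[s]$ for the iterated modalities. The relation $R_\varepsilon$ is equality. A frame is *fully serial* if $R_x$ is serial for every $x\in\Sigma$.

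Let $\mathcal C$ be a set of path conditions $R_s\subseteq R_x$ and seriality conditions $\mathrm D_x$. The logic $\mathsf{K_m}(\mathcal C)$ consists of the formulae valid on all frames satisfying $\mathcal C$. It is *bridge-free* if $s\in(x^\pm)^*$ for every path condition $R_s\subseteq R_x$ in $\mathcal C$. We write $\Gamma\vDash_{\mathcal C}A$ if $A$ holds throughout every $\mathcal C$-model throughout which $\Gamma$ holds.

Let $L_x$ be the set of strings derivable from $x$ by the rules $y\longrightarrow s$ and $\bar y\longrightarrow\bar s$, for $(R_s\subseteq R_y)\in\mathcal C$. Then $x\in L_x$, and $s\in L_x$ iff $\bar s\in L_{\bar x}$. By induction on derivations, every $\mathcal C$-frame satisfies $R_s\subseteq R_x$ for all $s\in L_x$.

### 2.2. Strong Lyndon Interpolation

A *signature* is a subset of $\Sigma$ closed under converses. For a formula or a collection of formulae, $\mathsf{sig}$ denotes the least signature containing its modal indices, and $\mathsf{lit}$ denotes the set of its literals.

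**Definition 2.1 (Interpolation Properties).** The logic $\mathsf{K_m}(\mathcal C)$ has the *global strong LIP* if, whenever $\Gamma_1,\Gamma_2$ are finite and $\Gamma_1\cup\Gamma_2\vDash_{\mathcal C}A\to B$, there is a formula $I$ such that:

1. $\mathsf{lit}(I)\subseteq\mathsf{lit}(\Gamma_1,A)\cap\mathsf{lit}(\neg\Gamma_2,B)$;
2. $\mathsf{sig}(I)\subseteq\mathsf{sig}(\Gamma_1,A)\cap\mathsf{sig}(\Gamma_2,B)$;
3. $\Gamma_1\cup\Gamma_2\vDash_{\mathcal C}A\to I$ and $\Gamma_1\cup\Gamma_2\vDash_{\mathcal C}I\to B$.

Here $\neg\Gamma_2:=\{\neg C\mid C\in\Gamma_2\}$. The *strong LIP* is the special case $\Gamma_1=\Gamma_2=\emptyset$. The *(global) strong CIP* results from weakening (1) to the requirement that each atom of $I$ occur on both sides.

A frame is *complete* if every relation is $W\times W$. Complete frames satisfy all path and seriality conditions, which makes the following observation useful for counterexamples.

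**Lemma 2.2.** *Suppose that $A$ contains neither $\bot$ nor any literal other than $p$, and let $s\ne\varepsilon$. There is no modality-free formula $I$ over $p$ such that $A\to I$ and $I\to[s]p$ are valid on all complete frames.*

*Proof.* The formula $A$ holds in the one-world complete frame when $p$ does, so $I$ is true whenever $p$ is. In the two-world complete frame, make $p$ true at exactly one world. There $I$ holds and $[s]p$ fails. ∎

### 2.3. Amalgams

Let $\sigma$ be a signature. A *$\sigma$-bisimulation* on a frame is a relation $Z\subseteq W\times W$ satisfying the usual forth and back conditions for each $x\in\sigma$. A *$\sigma$-map* from $\mathcal F'$ to $\mathcal F$ is a partial function $f$ such that, for all $u\in\operatorname{dom}f$ and $x\in\sigma$, the set $R'_x[u]$ lies in $\operatorname{dom}f$ and is mapped onto $R_x[f(u)]$.

**Definition 2.3 (Amalgam).** A *$(\sigma_1,\sigma_2)$-configuration* consists of a $\mathcal C$-frame $\mathcal F$, a reflexive $(\sigma_1\cap\sigma_2)$-bisimulation $Z$ on $\mathcal F$, and worlds $w_1\,Z\,w_2$. An *amalgam* of it consists of a $\mathcal C$-frame $\mathcal F'$, a world $\rho$, and $\sigma_i$-maps $f_i$ from $\mathcal F'$ to $\mathcal F$ for $i=1,2$, such that $f_i(\rho)=w_i$, and $f_1(u)\,Z\,f_2(u)$ whenever both values are defined. It is *total* if both maps are total.

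**Lemma 2.4 (Amalgamation Lemma).** *Let $\Gamma_1\cup\Gamma_2\vDash_{\mathcal C}A\to B$, with $\mathsf{sig}(\Gamma_1,A)\subseteq\sigma_1$ and $\mathsf{sig}(\Gamma_2,B)\subseteq\sigma_2$. Suppose that every $(\sigma_1,\sigma_2)$-configuration has an amalgam, which is total if $\Gamma_1\cup\Gamma_2\neq\emptyset$. Then some $I$ with $\mathsf{sig}(I)\subseteq\sigma_1\cap\sigma_2$ satisfies (1) and (3) of Definition 2.1.*

*Proof.* Let $\mathscr L_0$ be the set of formulae that satisfy (1) and have their indices in $\sigma_1\cap\sigma_2$. Suppose that none satisfies (3). The $\mathcal C$-models of $\Gamma_1\cup\Gamma_2$ form an elementary class closed under disjoint unions, and we work in this class.

By compactness, some world $w_2$ satisfies $\neg B$ and all $\mathscr L_0$-consequences of $A$. By compactness again, some world $w_1$ satisfies $A$ and falsifies every $\mathscr L_0$-formula false at $w_2$. Otherwise, a finite disjunction of such formulae would be a consequence of $A$. We may take both worlds in one $\omega$-saturated model.

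Let $u\,Z\,v$ mean that every $\mathscr L_0$-formula true at $u$ is true at $v$. Then $Z$ is reflexive and $w_1\,Z\,w_2$. Let $u\,Z\,v$ and $x\in\sigma_1\cap\sigma_2$. If $uR_xu'$, then $v$ satisfies $\langle x\rangle\bigwedge\Phi$ for each finite $\Phi\subseteq\mathscr L_0$ true at $u'$, so saturation gives the forth condition. If $vR_xv'$, then $u$ falsifies $[x]\bigvee\Phi$ for each finite $\Phi\subseteq\mathscr L_0$ false at $v'$, so saturation gives the back condition. We thus have a configuration, and we take an amalgam of it.

Put $\Lambda_1:=\mathsf{lit}(\Gamma_1,A)$ and $\Lambda_2:=\mathsf{lit}(\Gamma_2,\neg B)$. Choose a valuation on $\mathcal F'$ making true at each $u\in\operatorname{dom}f_i$ every literal of $\Lambda_i$ true at $f_i(u)$. These demands are consistent: if $l\in\Lambda_1$ is true at $f_1(u)$ and $\neg l\in\Lambda_2$, then $l\in\mathscr L_0$, so $l$ is true at $f_2(u)$.

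By induction, a formula over $\Lambda_i$ and $\sigma_i$ that holds at $f_i(u)$ also holds at $u$. Hence $\Gamma_1\cup\Gamma_2$ holds throughout the new model and $A\land\neg B$ holds at $\rho$, a contradiction. ∎

**Remark 2.5.** For the strong LIP it suffices to amalgamate configurations with $\sigma_1\cup\sigma_2=\Sigma$, since adding the unused characters to $\sigma_1$ leaves $\sigma_1\cap\sigma_2$ unchanged. We may also exchange the two sides of a configuration by replacing $Z$ with its converse.

## 3. Interpolation under Global Assumptions

We first prove an interpolation theorem for arbitrary grammar logics (Section 3.1), and then show that every bridge destroys the global strong CIP (Section 3.2).

### 3.1. Closed Signatures

Call a signature $\sigma$ *closed* if $L_x\subseteq\sigma^*$ for all $x\in\sigma$, and let $\sigma^\downarrow$ be the least closed signature containing $\sigma$. This is a directed variant of the practice of treating symbols that occur in a common axiom as shared (cf. [19]). In a bridge-free logic, every signature is closed.

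**Lemma 3.1.** *If $\sigma_1$ and $\sigma_2$ are closed, then every $(\sigma_1,\sigma_2)$-configuration has a total amalgam.*

*Proof.* Build a tree whose nodes carry labels in $Z$, with root $\rho$ labeled $(w_1,w_2)$. For each $x\in\Sigma$, a node labeled $(u_1,u_2)$ receives one $x$-child for each of the following labels:

- if $x\in\sigma_1\cap\sigma_2$, each $(v_1,v_2)\in Z$ with $u_1R_xv_1$ and $u_2R_xv_2$;
- if $x\notin\sigma_2$, each $(v,v)$ with $u_1R_xv$;
- if $x\in\sigma_2\setminus\sigma_1$, each $(v,v)$ with $u_2R_xv$.

Let $n\,T_x\,n'$ hold if $n'$ is an $x$-child of $n$ or $n$ is an $\bar x$-child of $n'$. Let $f_i$ return the $i$-th entry of a label. For $x\in\sigma_i$, the construction and the bisimulation conditions show that $f_i$ maps $T_x[n]$ onto $R_x[f_i(n)]$. Moreover, $T_x$ is serial whenever $R_x$ is.

Put $R'_x:=\bigcup_{s\in L_x}T_s$. This defines a frame. It satisfies each path condition $R_{y_1\cdots y_k}\subseteq R_x$ of $\mathcal C$ because $L_{y_1}\cdots L_{y_k}\subseteq L_x$, and each seriality condition because $T_x\subseteq R'_x$.

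Finally, let $x\in\sigma_i$ and $n\,T_s\,n'$ with $s\in L_x$. Closedness gives $s\in\sigma_i^*$, so $f_i(n)R_sf_i(n')$, and therefore $f_i(n)R_xf_i(n')$. Thus $f_i$ is a total $\sigma_i$-map. ∎

Lemmas 2.4 and 3.1 immediately give the following.

**Theorem 3.2.** *Let $\mathcal C$ be any set of path and seriality conditions. If $\Gamma_1\cup\Gamma_2\vDash_{\mathcal C}A\to B$, then some $I$ satisfies (1) and (3) of Definition 2.1 together with*
$$\mathsf{sig}(I)\subseteq\mathsf{sig}(\Gamma_1,A)^\downarrow\cap\mathsf{sig}(\Gamma_2,B)^\downarrow .$$

### 3.2. The Necessity of Bridge-Freeness

Let $\mathcal C^{\mathrm D}:=\mathcal C\cup\{\mathrm D_x\mid x\in\Sigma\}$.

**Theorem 3.3 (Global Strong Lyndon Interpolation).** *For every set $\mathcal C$ of path and seriality conditions, the following are equivalent:*

1. *$\mathsf{K_m}(\mathcal C)$ is bridge-free;*
2. *$\mathsf{K_m}(\mathcal C)$ has the global strong LIP;*
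3. *$\mathsf{K_m}(\mathcal C)$ has the global strong CIP;*
4. *$\mathsf{K_m}(\mathcal C^{\mathrm D})$ has the strong LIP;*
5. *$\mathsf{K_m}(\mathcal C^{\mathrm D})$ has the strong CIP.*

*Proof.* By Theorem 3.2, (1) implies (2) and (4), which imply (3) and (5), respectively.

Suppose that (1) fails. Then $\mathcal C$ contains a condition $R_{tyr}\subseteq R_x$ with $t\in(x^\pm)^*$, $y\notin x^\pm$, and $r\in\Sigma^*$. Put
$$\Gamma_1:=\{\langle x\rangle\top,\langle\bar x\rangle\top\},\qquad \Gamma_2:=\{\langle z\rangle\top\mid z\text{ occurs in }r\text{ and }z\notin x^\pm\}.$$
Consider a $\mathcal C$-model of $\Gamma_1\cup\Gamma_2$, and let $uR_yv$ and $u'R_yv$. By seriality, there are $w,w',v'$ with $wR_tu$, $w'R_tu'$, and $vR_rv'$. The bridge gives $wR_xv'$ and $w'R_xv'$, so $u\,R_{\bar t x\bar xt}\,u'$. Consequently,
$$\Gamma_1\cup\Gamma_2\vDash_{\mathcal C}[\bar t\,x\,\bar x\,t]p\to[y\bar y]p .$$
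In particular, this implication belongs to $\mathsf{K_m}(\mathcal C^{\mathrm D})$. Its two sides have disjoint signatures, even when $\Gamma_1$ and $\Gamma_2$ are counted. Since $\Gamma_1\cup\Gamma_2$ holds on complete frames, Lemma 2.2 refutes both (3) and (5). ∎

Hence, if all $\mathcal C$-frames are fully serial, for instance if every relation is reflexive, then the strong LIP itself is equivalent to bridge-freeness. Certain bridges are fatal without any seriality.

**Proposition 3.4.** *Suppose that $\mathcal C$ contains $R_{tr}\subseteq R_x$ or $R_{rt}\subseteq R_x$, where $t\in(x^\pm)^*$ and $r$ is a non-empty string avoiding $x^\pm$. Then $\mathsf{K_m}(\mathcal C)$ lacks the strong CIP.*

*Proof.* Taking converses reduces the second form to the first. For the first, $\langle\bar t\,\rangle[x]p\to[r]p$ is valid and its sides share no index, so Lemma 2.2 applies. ∎

Every bridge in a regular role hierarchy of $\mathcal{SROIQ}$ [10] has one of these forms, with $t\in\{\varepsilon,x\}$. So for such hierarchies, too, the strong LIP is equivalent to bridge-freeness.

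## 4. Bridges over a Symmetric Relation

Section 3 might suggest that the strong LIP always forces bridge-freeness. We now refute this with two pairs of modalities and no seriality. Throughout this section, $\Sigma^+=\{a,b\}$.

**Definition 4.1 (Padded Strings).** A string is *padded* if it is non-empty and each occurrence of $b$ or $\bar b$ has a character of $a^\pm$ immediately on both sides. For a set $S$ of padded strings, let
$$\mathcal B(S):=\{R_{\bar a}\subseteq R_a,\ R_{aaa}\subseteq R_a\}\cup\{R_s\subseteq R_a\mid s\in S\}.$$

Let $w$ be a world of a $\mathcal B(S)$-frame that has an $a$-successor. Put $N_1(w):=R_a[w]$ and $N_2(w):=R_{aa}[w]$. The first two conditions of $\mathcal B(S)$ give $w\in N_2(w)$ and
$$R_a[u]=N_{3-k}(w)\quad\text{for all }u\in N_k(w),\ k=1,2.\tag{$\dagger$}$$
The two sets are disjoint if $wR_aw$ fails, and they are equal if $R_a$ is transitive.

**Theorem 4.2.** *The logic $\mathsf{K_m}(\mathcal B(S))$ has the strong LIP iff it has the strong CIP iff at least one of the following holds:*

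- *(i) $R_a$ is transitive in every $\mathcal B(S)$-frame;*
- *(ii) $R_a$ fails to be reflexive in some fully serial $\mathcal B(S)$-frame.*

*Proof.* Suppose first that (i) and (ii) both fail. Let $A_n:=\bigwedge_{|s|\le n}\bigwedge_{x\in\Sigma}[s]\langle x\rangle\top$ and $B:=[a]p\to p$. A world satisfying every $A_n$ generates a fully serial subframe, and so it satisfies $B$. By compactness, some $A_n\to B$ is valid.

A strong Craig interpolant $I$ of this implication has no atoms and has its indices in $a^\pm$. By induction on formulae and the symmetry of $R_a$, such a formula takes the same truth value at all worlds of $\mathcal B(S)$-frames that have an $a$-successor. The one-world complete frame shows that this value is true.

Since (i) fails, some frame has worlds with $uR_{aa}v$ but not $uR_av$. Then $uR_au$ fails, because $R_{aaa}\subseteq R_a$. Making $p$ false exactly at $u$ refutes $I\to B$. So the strong CIP fails.

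Now assume (i) or (ii). We amalgamate a given configuration. The signatures $\emptyset$, $b^\pm$, and $\Sigma$ are closed, so by Remark 2.5 and Lemma 3.1 only two cases remain.

*Case $\sigma_1=a^\pm$, $\sigma_2=b^\pm$.* Delete all $b$-edges from $\mathcal F$. Then attach the tree that unravels the original frame from $w_2$ along $b$ and $\bar b$, identifying its root with $\rho:=w_1$. Every $b$-edge now has an endpoint without $a$-edges, so no padded string containing $b$ or $\bar b$ labels a path. The remaining conditions are inherited from $\mathcal F$. Let $f_1$ be the identity on $W$ and let $f_2$ be the projection of the tree. Their domains meet only in $\rho$, so we have an amalgam.

*Case $\sigma_1=\Sigma$, $\sigma_2=a^\pm$.* If $w_1$ has no $a$-successor, then neither has $w_2$, and we take $\mathcal F$ itself, with $f_1$ the identity and $f_2:=\{(w_1,w_2)\}$. So assume that $w_1$ has an $a$-successor.

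Under (i), put $\mathcal F^*:=\mathcal F$ and $w^*:=w_1$. Otherwise, take a fully serial $\mathcal B(S)$-frame $\mathcal H$ with an $a$-irreflexive world $h$, let $\mathcal F^*$ be the direct product $\mathcal F\times\mathcal H$, and put $w^*:=(w_1,h)$. In both cases $\mathcal F^*$ is a $\mathcal B(S)$-frame with a total $\Sigma$-map $\pi$ to $\mathcal F$ such that $\pi(w^*)=w_1$. For $u\in N_k(w^*)$, put
$$Y(u):=\{v\in N_k(w_2)\mid\pi(u)\,Z\,v\}.$$
This is unambiguous, because either $N_1(w_2)=N_2(w_2)$ or $N_1(w^*)\cap N_2(w^*)=\emptyset$. The forth condition makes $Y(u)$ non-empty. For all other $u$, put $Y(u):=\{*\}$.

Let $\mathcal F'$ consist of the pairs $(u,v)$ with $v\in Y(u)$, related exactly when their first entries are related in $\mathcal F^*$. This is a $\mathcal B(S)$-frame, and $f_1(u,v):=\pi(u)$ is a total $\Sigma$-map. Put $f_2(u,v):=v$ for $v\ne *$.

By $(\dagger)$, the domain of $f_2$ is closed under $a$-successors and $f_2$ preserves $a$-edges. If $f_2(u,v)R_av'$, then the back condition and the map $\pi$ give $u'\in R^*_a[u]$ with $\pi(u')\,Z\,v'$. By $(\dagger)$, the pair $(u',v')$ is an $a$-successor of $(u,v)$ in $\mathcal F'$. So $f_2$ is an $a^\pm$-map, and $\rho:=(w^*,w_2)$ completes the amalgam. ∎

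**Example 4.3.** Take $S=\{aa,aba\}$. Then $R_a$ is symmetric and transitive, and $\langle a\rangle\langle b\rangle\langle a\rangle p\to\langle a\rangle p$ is a bridge axiom. This logic has the strong LIP by Theorem 4.2, but lacks the global strong CIP by Theorem 3.3.

## 5. Grammar Logics of Groups

We now associate a grammar logic with a group presentation. We describe its frames (Section 5.1) and determine when it has the strong LIP (Section 5.2).

### 5.1. Frames and Coordinates

Let $\Sigma^+$ be finite, fix $a\in\Sigma^+$, and put $E:=\Sigma^+\setminus\{a\}$. A *periodic presentation* $\mathcal P=\langle\Sigma^+\mid\mathcal R\rangle$ has a finite set $\mathcal R\subseteq(\Sigma^+)^*$ of relators which, for a specified $m\ge1$, contains $x^m$ for each $x\in\Sigma^+$.

Let $G$ be the presented group, $g_x$ the image of $x$, and $g_{\bar x}:=g_x^{-1}$. For a signature $\sigma$, let $G_\sigma$ be the subgroup generated by the $g_x$ with $x\in\sigma$. Put $\hat a:=a$ and $\hat e:=a^me$ for $e\in E$, and extend this to strings over $\Sigma^+$ by concatenation.

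**Definition 5.1.** The set $\mathcal C(\mathcal P)$ consists of $\mathrm D_x$ for each $x\in\Sigma^+$, and of the conditions $R_{a\bar a\,s\,a}\subseteq R_a$ for all
$$s\in\{\varepsilon\}\cup\{\overline{\hat x}\,\hat x\mid x\in\Sigma^+\}\cup\{\hat r\mid r\in\mathcal R\}.$$

Only forward characters are required to be serial. In view of Theorem 3.3, some such restriction is essential.

**Lemma 5.2 (Coordinates).** *A frame satisfies $\mathcal C(\mathcal P)$ iff $R_e$ is serial for each $e\in E$ and there are a right $G$-set $\Omega$, a map $\kappa\colon W\to\Omega$, and a set $P\subseteq W$ with $\kappa(P)=\Omega$ such that:*

- *(F1) $uR_av$ iff $v\in P$ and $\kappa(v)=\kappa(u)g_a$;*
- *(F2) if $e\in E$, $u\in P$, and $uR_ev$, then $\kappa(v)=\kappa(u)g_e$.*

*In that case, $P$ is the set of worlds with an $a$-predecessor; $uR_{a\bar a}v$ iff $\kappa(u)=\kappa(v)$; and $uR_{\hat x}v$ implies $\kappa(v)=\kappa(u)g_x$.*

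*Proof.* Suppose that such data exist. The seriality of $R_a$ and the first two additional claims follow from (F1). The third follows from (F1) and (F2), since an $a^m$-path preserves $\kappa$ and ends in $P$. Hence $R_{a\bar as}$ preserves $\kappa$ for each $s$ in Definition 5.1, and (F1) gives the path conditions.

Conversely, take a $\mathcal C(\mathcal P)$-frame, and let $u\approx v$ mean $R_a[u]=R_a[v]$. Seriality and $R_{a\bar aa}\subseteq R_a$ show that $\approx$ equals $R_{a\bar a}$. The other path conditions then imply $R_s\subseteq{\approx}$ for each listed $s$. Let $\kappa\colon W\to\Omega$ be the quotient map by $\approx$, and let $P$ be the set of worlds with an $a$-predecessor.

Every world has an $\hat x$-successor, and any two of these are equivalent. As $\hat x$ begins with $a$, equivalent worlds have the same $\hat x$-successors. Thus $\hat x$ induces a function on $\Omega$. These functions satisfy all relators, including $x^m$, so they define an action of $G$. Since $g_a$ acts surjectively, $\kappa(P)=\Omega$.

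The forward direction of (F1) is clear. If $u'R_av$ and $\kappa(v)=\kappa(u)g_a$, then $\kappa(u')g_a=\kappa(u)g_a$, so $u'\approx u$ and $uR_av$. For (F2), note that $u\in P$ implies $uR_{a^m}u$ by (F1). Hence $uR_ev$ implies $uR_{\hat e}v$. ∎

We say that $u$ lies *over* $\kappa(u)$. The simplest example is the *Cayley frame*, where $W=P=\Omega=G$ and $uR_xv$ iff $v=ug_x$.

### 5.2. The Intersection Property

The following condition is a variant of the intersection property familiar from Coxeter groups and abstract polytopes [17].

**Definition 5.3.** The presentation $\mathcal P$ has the *intersection property* if $g_e\notin\langle g_a\rangle$ for all $e\in E$, and $G_\sigma\cap G_\tau=G_{\sigma\cap\tau}$ for all signatures $\sigma,\tau$ containing $a$.

**Lemma 5.4.** *If $\mathsf{K_m}(\mathcal C(\mathcal P))$ has the strong CIP, then $\mathcal P$ has the intersection property.*

*Proof.* If $g_e=g_a^k$ with $k\ge0$, then $\langle\bar a\rangle\top\land[a^k\,a\bar a]p\to[e]p$ is valid by Lemma 5.2. It has no strong interpolant by Lemma 2.2.

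Next, let $g\in(G_\sigma\cap G_\tau)\setminus G_{\sigma\cap\tau}$, where $a\in\sigma\cap\tau$. Since the generators have finite order, $g$ is represented by forward strings $s$ over $\sigma$ and $t$ over $\tau$. By Lemma 5.2, the implication $\langle\hat s\rangle[a]p\to[\hat t\,][a]p$ is valid.

At the world $1$ of the Cayley frame, its antecedent is true if $p$ holds exactly at $gg_a$, and its consequent is false if $p$ holds nowhere. These valuations agree on $G_{\sigma\cap\tau}$, which contains every world reachable from $1$ along $\sigma\cap\tau$. So no formula over $\sigma\cap\tau$ is an interpolant. ∎

For the converse, we amalgamate the $G$-sets first and then place worlds over their points. Recall that a right $H$-set $X$, for $H\le G$, *induces* the $G$-set $X\times_HG$. Its elements are the classes $[\xi,g]$ of pairs under the identifications $(\xi h,g)\sim(\xi,hg)$ for $h\in H$, and $G$ acts on the second entry by right multiplication.

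**Lemma 5.5.** *If $\mathcal P$ has the intersection property and $a\in\sigma_1$, then every $(\sigma_1,\sigma_2)$-configuration for $\mathcal C(\mathcal P)$ has an amalgam.*

*Proof.* Let $(\Omega,\kappa,P)$ be coordinates for $\mathcal F$, and write $G_i:=G_{\sigma_i}$. We first describe a construction common to the two cases below.

In each case we specify a $G$-set $\Omega'$, a set $W'$ of triples $n=(\xi,u_1,u_2)$ with $\xi\in\Omega'$ and $u_i\in W\cup\{*\}$, and a subset $P'\subseteq W'$. We put $\kappa'(n):=\xi$ and $f_i(n):=u_i$, where $*$ means "undefined". We shall have $\kappa'(P')=\Omega'$, and $u_1\,Z\,u_2$ whenever both entries are worlds.

Define $R'_a$ by (F1). For $e\in E$, let $nR'_en'$ hold iff:

- (E1) $n\in P'$ implies $\kappa'(n')=\kappa'(n)g_e$; and
- (E2) for each $i$ with $e\in\sigma_i$, either $f_i$ is undefined at both $n$ and $n'$, or it is defined at both and $f_i(n)R_ef_i(n')$.

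For each $i$ with $a\in\sigma_i$, we also specify a partial map $\lambda_i$ from $\Omega'$ to $\Omega$ such that:

- (L1) its domain is $G_i$-invariant, and $\lambda_i(\xi g)=\lambda_i(\xi)g$ for $g\in G_i$;
- (L2) if $\lambda_i(\xi)$ is defined, then $f_i$ maps the triples over $\xi$ onto the worlds over $\lambda_i(\xi)$, and otherwise $f_i$ is undefined on these triples;
- (L3) if $f_i(n)$ is defined, then $n\in P'$ iff $f_i(n)\in P$.

By (F1), these conditions make $f_i$ an $a^\pm$-map. It will then suffice to verify the following.

$(*)$ *If $y\in\sigma_i\setminus a^\pm$ and $f_i(n)R_yu'$, then there is $n'$ with $nR'_yn'$ and $f_i(n')=u'$.*

Indeed, $(*)$ and (E2) make each $f_i$ a $\sigma_i$-map. To see that $R'_e$ is serial, take a triple $n$. If $f_i(n)$ is defined for some $i$ with $e\in\sigma_i$, use $(*)$. Otherwise, take a triple over $\kappa'(n)g_e$ at which all such $f_i$ are undefined. When $a\in\sigma_i$, this is automatic by (L1) and (L2). When $a\notin\sigma_i$, the construction in Case 2 allows us to choose the entry $*$. Thus $\mathcal F'$ is a $\mathcal C(\mathcal P)$-frame by Lemma 5.2.

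For $y\in e^\pm$, call a step $uR_yu'$ *active* if the source of the underlying $e$-edge lies in $P$. By (F2), an active step satisfies $\kappa(u')=\kappa(u)g_y$. In verifying $(*)$, we write $n=(\xi,u_1,u_2)$.

**Case 1: $a\in\sigma_2$.** Put $G_0:=G_{\sigma_1\cap\sigma_2}$ and $\Omega_0:=\{(\kappa(u),\kappa(v))\mid u\,Z\,v\}$. Applying the bisimulation conditions along $\hat x$, along $a\bar a$, and along $\bar a$, respectively, gives:

- $\Omega_0$ is invariant under the diagonal action of $G_0$;
- if $(X_1,X_2)\in\Omega_0$, then each world over either entry has a $Z$-partner over the other;
- if $u\,Z\,v$, then $u\in P$ iff $v\in P$.

Let $\Omega'$ be the disjoint union of $\Omega_0\times_{G_0}G$ and two copies of $\Omega$. On the first part, put $\lambda_i[(X_1,X_2),g]:=X_ig$ if $g\in G_i$, and leave $\lambda_i$ undefined otherwise. This is well defined because $G_0\le G_i$. On the $i$-th copy of $\Omega$, let $\lambda_i$ be the identity and let the other map be undefined.

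Since $G_1\cap G_2=G_0$, we have $(\lambda_1(\xi),\lambda_2(\xi))\in\Omega_0$ whenever both values are defined.

Let $W'$ consist of all triples in which $u_i$ lies over $\lambda_i(\xi)$ if this is defined, $u_i=*$ if it is not, and $u_1\,Z\,u_2$ if both are worlds. Let $P'$ consist of the triples all of whose world entries lie in $P$. The facts just listed give (L1)–(L3) and $\kappa'(P')=\Omega'$. The root is $([(\kappa(w_1),\kappa(w_2)),1],w_1,w_2)$.

To verify $(*)$, let $j$ be the index other than $i$.

Suppose that $y\in\sigma_j$ and $u_j\ne*$. Use $Z$ to extend $u'_i:=u'$ to a pair $u'_1\,Z\,u'_2$ of $y$-successors of $u_1$ and $u_2$. The two steps are both active or both inactive. Put $\xi':=\xi g_y$ if they are active, and $\xi':=[(\kappa(u'_1),\kappa(u'_2)),1]$ otherwise. Then $n':=(\xi',u'_1,u'_2)$ belongs to $W'$ and is as required. In the inactive case, (E1) is vacuous by (L3).

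Suppose instead that $y\notin\sigma_j$ or $u_j=*$. If the step is active, put $\xi':=\xi g_y$. If not, let $\xi'$ be the point $\kappa(u')$ of the $i$-th copy of $\Omega$. In both cases $\lambda_i(\xi')=\kappa(u')$, so (L2) gives $n'$ over $\xi'$ with $f_i(n')=u'$, and (E1) holds. If $y\in\sigma_j$, then $\lambda_j$ is undefined at $\xi$, and hence at $\xi'$. So (E2) holds as well.

**Case 2: $a\notin\sigma_2$.** Let $\Omega':=\Omega\times_{G_1}G$. Put $\lambda_1[X,g]:=Xg$ for $g\in G_1$, and leave $\lambda_1$ undefined otherwise. Its domain is $D:=\{[X,1]\mid X\in\Omega\}$.

If $y\notin\sigma_1$, the intersection property for $\sigma_1$ and $a^\pm\cup y^\pm$ gives $g_y\notin G_1$. Hence $Dg_y\cap D=\emptyset$.

Let $W'$ consist of all triples in which $u_1$ lies over $\lambda_1(\xi)$ if $\xi\in D$, $u_1=*$ if $\xi\notin D$, and $u_2\in W\cup\{*\}$ is arbitrary, subject to $u_1\,Z\,u_2$ if both are worlds. Let $P'$ consist of the triples with $u_1\in P$ and the triples $(\xi,*,*)$. Then (L1)–(L3) hold for $i=1$, and $\kappa'(P')=\Omega'$. The root is $([\kappa(w_1),1],w_1,w_2)$.

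To verify $(*)$, suppose first that $y\in\sigma_1$ and $u_1\ne*$. If also $y\in\sigma_2$ and $u_2\ne*$, use $Z$ to extend $u'$ to a pair $u'_1\,Z\,u'_2$ of $y$-successors. If not, then $i=1$, and we put $(u'_1,u'_2):=(u',*)$. Take $n':=([\kappa(u'_1),1],u'_1,u'_2)$. Then (E2) is immediate, and (E1) follows from (F2) because $g_y\in G_1$.

Otherwise $i=2$, and we take $n':=(\xi',*,u')$ for a suitable $\xi'\notin D$. If $\xi\in D$, then $y\notin\sigma_1$, and $\xi':=\xi g_y$ works. If $\xi\notin D$, take $\xi':=\xi$. Then neither $n$ nor $n'$ lies in $P'$, so (E1) is vacuous, and $f_1$ is undefined at both, so (E2) holds. ∎

Combining Lemmas 5.4 and 5.5 with Lemma 2.4 and Remark 2.5, we obtain the main result of this section.

**Theorem 5.6.** *For every periodic presentation $\mathcal P$, the logic $\mathsf{K_m}(\mathcal C(\mathcal P))$ has the strong LIP iff it has the strong CIP iff $\mathcal P$ has the intersection property.*

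## 6. The Complexity of Strong Lyndon Interpolation

It remains to show that the criteria of Theorems 4.2 and 5.6 are hard to decide. We prepare the groups in Section 6.1 and give the reductions in Section 6.2.

### 6.1. Two Lemmas on Groups

Let $H_i\subseteq\mathbb N$ be the set of inputs on which the $i$-th Turing machine halts. The set $\{i\mid H_i=\mathbb N\}$ is $\Pi^0_2$-complete, and $\{i\mid0\notin H_i\}$ is $\Pi^0_1$-complete.

We use two classical embedding theorems. A group with generators $c_1,c_2,\dots$ and recursively enumerable (r.e.) relators embeds in a two-generator group with r.e. relators, where the image of $c_n$ is a word computable from $n$ ([9]; see the proof of [13, Theorem IV.3.1]). Every finitely generated group with r.e. relators embeds in a finitely presented group [8].

**Lemma 6.1.** *There are a finitely presented group $Q$ and elements $\alpha_i,\beta_i,\alpha'_i,\beta'_i,\gamma_i$, given by words computable from $i$, such that:*

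1. *$\alpha_i,\beta_i,\alpha'_i,\beta'_i$ are non-trivial, and $\beta_i^2=(\beta'_i)^2=\gamma_i^2=1$;*
2. *$\langle\alpha_i,\beta_i\rangle\cap\langle\alpha'_i,\beta'_i\rangle=\{1\}$ iff $H_i=\mathbb N$;*
3. *$\gamma_i=1$ iff $0\in H_i$.*

*Proof.* Let $d_n$ be the commutator of $\beta$ and $\alpha^{-n-1}\beta\alpha^{n+1}$, and put
$$U_i:=\langle\alpha,\beta\mid\beta^2,\ d_n\ (n\in H_i)\rangle .$$
This group is the semidirect product of
$$\langle\, t_k\ (k\in\mathbb Z)\mid t_k^2,\ [t_k,t_{k+n+1}]\ (k\in\mathbb Z,\ n\in H_i)\,\rangle$$
with the infinite cyclic group $\langle\alpha\rangle$, where $t_k=\alpha^{-k}\beta\alpha^k$. In particular, $\alpha,\beta\ne1$. If $n\notin H_i$, then killing every $t_k$ except $t_0$ and $t_{n+1}$ leaves the infinite dihedral group. Hence $d_n=1$ iff $n\in H_i$.

Amalgamate $U_i$ with a copy $U'_i$ along the subgroup generated by all the $d_n$. The two factors meet exactly in that subgroup, which is trivial iff $H_i=\mathbb N$. The amalgamated product is presented by the relators of both factors and the equations $d_n=d'_n$.

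Now take the free product, over all $i$, of these groups and of the groups $\langle\gamma_i\mid\gamma_i^2\rangle$, adding the relator $\gamma_i$ if $0\in H_i$. The relators are r.e., so the two embedding theorems yield $Q$. ∎

The next lemma will let us reduce the number of generators while controlling intersections. Using small cancellation over a free product for such embeddings is a standard technique (see [18]). A *syllable* is a letter of a free-product normal form.

We use the following result [13, Theorem V.9.3]. Let $\mathcal S$ be a symmetrized subset of a free product satisfying $C'(\lambda)$, where $0<\lambda\le1/6$. That is, each $r\in\mathcal S$ has length $|r|>1/\lambda$, and each piece with which it begins has length less than $\lambda|r|$. Then each non-trivial element of the normal closure of $\mathcal S$ has a reduced factorization $usv$, where $st$ is a reduced factorization of a cyclically reduced $r\in\mathcal S$ and $|s|>(1-3\lambda)|r|$.

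Given elements $q_1,\dots,q_k$ and $h_{j,l}$ of $Q$, put $m:=100(k+2)$ and $F:=Q*\langle\delta\mid\delta^m\rangle$. Let $N$ be the normal closure in $F$ of the elements
$$r_j:=q_j\,\delta^{50j+1}\,h_{j,1}\,\delta^{50j+2}\,h_{j,2}\cdots h_{j,49}\,\delta^{50j+50}\qquad(1\le j\le k).$$
We call the $h_{j,l}$ the *fillers* of $q_j$.

**Lemma 6.2.** *If all $q_j$ and $h_{j,l}$ are non-trivial, then the normal form of every non-trivial element of $N$ contains $80$ consecutive syllables of a cyclic permutation of some $r_j^{\pm1}$. In particular, $Q$ embeds in $F/N$, and its image meets that of $\langle\delta\rangle$ trivially.*

*Proof.* Each $r_j$ has $100$ syllables. The symmetrized set generated by the $r_j$ consists of the cyclic permutations of the $r_j^{\pm1}$, possibly with one syllable split between the two ends.

If two of its members began with a common piece of length at least $4$, their first three syllables would agree. The second and third are unsplit, and one of them is a power of $\delta$. All the elements $\delta^{\pm(50j+l)}$ are distinct, so this syllable determines $j$, the sign, and the position. The first syllable then determines the splitting, and the two members coincide.

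Thus pieces have length at most $3$, and $C'(1/30)$ holds. The cited theorem gives the first claim. The second follows because no non-trivial element of length at most $2$ lies in $N$. ∎

### 6.2. The Undecidability Theorem

**Theorem 6.3.** *Consider the problem of deciding, given a finite alphabet and a finite set $\mathcal C$ of path and seriality conditions, whether $\mathsf{K_m}(\mathcal C)$ has the strong LIP.*

1. *The problem is $\Pi^0_2$-complete, even for three pairs of converse characters.*
2. *It is $\Pi^0_1$-hard, and hence undecidable, for two pairs of converse characters and no seriality conditions.*

*The same statements hold for the strong CIP.*

*Proof.* Validity in $\mathsf{K_m}(\mathcal C)$ is a first-order consequence problem, so it is r.e. uniformly in $\mathcal C$. The assertion that every valid implication has an interpolant is therefore $\Pi^0_2$.

For the lower bounds, fix a finite presentation of $Q$ whose generators are non-trivial.

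*(1)* Given $i$, drop the subscript $i$ and put $U:=\langle\alpha,\beta\rangle$ and $U':=\langle\alpha',\beta'\rangle$. Form $G:=F/N$ from the following data:

- $q_1:=\alpha$, with all fillers equal to $\beta$;
- $q_2:=\alpha'$, with all fillers equal to $\beta'$;
- the generators $q_3,\dots,q_k$ of $Q$, with fillers alternating between $\beta$ and $\beta'$.

Let $g_a,g_b,g_c$ be the images of $\delta,\beta,\beta'$. The relators $r_3,\dots,r_k$ express the generators of $Q$ in terms of these three elements. Tietze transformations therefore give a finite presentation of $G$ on $a,b,c$, effectively in $i$. As $m$ is even, we may add the relators $a^m,b^m,c^m$ and replace each inverse letter $x^{-1}$ by $x^{m-1}$. The result is a periodic presentation $\mathcal P$.

By Lemma 6.2, $g_b,g_c\notin\langle g_a\rangle$. So $\mathcal P$ has the intersection property iff
$$\langle g_a,g_b\rangle\cap\langle g_a,g_c\rangle=\langle g_a\rangle.\tag{$\ddagger$}$$
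Because of $r_1$ and $r_2$, the two subgroups on the left are the images of $F_1:=U*\langle\delta\rangle$ and $F_2:=U'*\langle\delta\rangle$. We claim that $(\ddagger)$ holds iff $U\cap U'=\{1\}$.

A non-trivial element of $U\cap U'$ refutes $(\ddagger)$, by Lemma 6.2. Conversely, assume $U\cap U'=\{1\}$, and let $g$ belong to both subgroups. Choose $v_1\in F_1$ and $v_2\in F_2$ of least syllable length with images $g$ and $g^{-1}$. If $v_1v_2=1$ in $F$, then $v_1\in F_1\cap F_2=\langle\delta\rangle$, as required.

Suppose that $v_1v_2\ne1$. Its normal form is $v'_1\,d\,v'_2$, where $v'_1$ is an initial segment of $v_1$, $v'_2$ is a final segment of $v_2$, and $d$ has at most one syllable. By Lemma 6.2, it contains a segment $s$ of $80$ syllables from a cyclic permutation of some $r_j^{\pm1}$. At least $40$ consecutive syllables of $s$ lie in $v'_1$ or in $v'_2$. The two cases are symmetric, so assume the former.

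If $j\ne1$, these $40$ syllables include $\beta'$, which is impossible because $\beta'\notin U$. Hence $j=1$. All $Q$-syllables of $r_1^{\pm1}$ lie in $U\setminus\{1\}$, and therefore outside $U'$. So $s$ overlaps $v'_2$ in at most one syllable, and at least $78$ consecutive syllables of $s$ lie in $v'_1$.

Replace these $78$ syllables of $v_1$ by the inverse of the other $22$ syllables of the relator. Since $r_1\in F_1$, this produces a shorter element of $F_1$ with image $g$, a contradiction. The claim follows.

By Lemma 6.1 and Theorem 5.6, $\mathsf{K_m}(\mathcal C(\mathcal P))$ has either interpolation property iff $H_i=\mathbb N$.

*(2)* Now let $q_1,\dots,q_k$ be the generators of $Q$, and let all fillers be $\gamma_i$. Then $G:=F/N$ is generated by the images $g_a$ of $\gamma_i$ and $g_b$ of $\delta$, and $g_a^2=1$. If $0\in H_i$, then $g_a=1$. Otherwise Lemma 6.2 applies and gives $g_a\ne1$.

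As before, compute a periodic presentation $\mathcal P$ of $G$ on $a,b$. By appending $b^m$ where necessary, arrange that every relator other than $a^m$ contains $b$. Let $S$ be the set of strings $a\bar a\,s\,a$ from Definition 5.1. These strings are padded, so Theorem 4.2 applies to $\mathcal B(S)$, which contains no seriality conditions.

The strings in $S$ that avoid $b^\pm$ have odd length. Hence two worlds joined by a symmetric $a$-edge, with no loops and no $b$-edges, form a $\mathcal B(S)$-frame. So condition (i) of Theorem 4.2 fails.

If $g_a\ne1$, the Cayley frame witnesses condition (ii). Suppose that $g_a=1$. Every fully serial $\mathcal B(S)$-frame is a $\mathcal C(\mathcal P)$-frame with $P=W$, so its relation $R_a$ is reflexive by (F1), and (ii) fails.

Thus $\mathsf{K_m}(\mathcal B(S))$ has either interpolation property iff $0\notin H_i$. ∎

The number of pairs in (2) is optimal, since a logic with one pair is bridge-free. Part (1) excludes more than decidable criteria. For example, the strong LIP is not equivalent to any finite Boolean combination of inclusions between context-free languages that can be computed from $\mathcal C$, because such a condition is decidable relative to the halting problem.

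## 7. Concluding Remarks

Bridge-freeness is exactly the condition for strong Lyndon interpolation under global assumptions. In DL terms, fix a set of complex role inclusions as background theory. Then $\mathcal{ALCI}$ has Lyndon interpolants over the shared concept and role names, for all ontologies, precisely when no inclusion relates distinct role names.

Without global assumptions, more logics have the property, and recognizing them is $\Pi^0_2$-complete. The difference comes from worlds that lack successors or predecessors. The amalgams of Sections 4 and 5 use such worlds to keep the two sides apart, whereas global assumptions can forbid them.

Two questions remain. First, for path conditions alone we have proved $\Pi^0_1$-hardness and membership in $\Pi^0_2$, but have not determined the exact complexity. Second, our proofs are semantic. For finite $\mathcal C$, the interpolants can be found by enumerating formulae and first-order proofs, but it would be useful to extract them directly from tree sequent proofs, as [15] does for bridge-free logics without global assumptions.
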